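# Distribution and self-averaging of the spectral form factor for many-body localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral form factor of the interacting $l$-bit model beyond its disorder average. The model has $L$ spins and Gaussian couplings with decay length $\xi$. We first prove that the averaged form factor of a sharp energy window has the Poisson form for every window holding a vanishing fraction of the spectrum. We then find the limiting distribution of the form factor, which is Poissonian only for times $t\gg L^{1/(\xi\ln 2)}$. At such times a single sample shows the Poisson plateau in all windows of $o(2^L)$ levels. This property separates many-body from Anderson localization: without interactions, the plateau of a single sample is lost, even at the Heisenberg time, once the window holds exponentially more than $(4/e)^L$ levels.

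---

Poisson level statistics are a standard signature of many-body localization (MBL). They are usually attributed to an extensive set of local integrals of motion, the $l$-bits [1,2]. Correlations between distant levels are probed by the spectral form factor (SFF), which has been central to the debate on the stability of MBL [3]. Prakash, Pixley and Kulkarni [4] proposed that the averaged SFF of $N$ mid-spectrum levels with mean spacing $\mu$ equals that of a Poisson process (see also [5]),

$$
K^P(t,N)=N+\frac{2-(1+i\mu t)^{1-N}-(1-i\mu t)^{1-N}}{(\mu t)^2}. \tag{1}
$$

Their evidence that Eq. (1) describes MBL was numerical. Poisson convergence in windows of finitely many levels is known for short-range classical spin glasses [6], but this does not cover growing $N$.

The SFF is not self-averaging [7], so its mean need not describe a sample. Bertini, Kos and Prosen [8] solved circuits with strictly local integrals of motion and found a Poisson mean with exponentially large higher moments. They argued from numerics that generic MBL systems have Poisson moments only on sufficiently small energy scales. For free fermions, the SFF sampled at arbitrarily late times has log-normal [9] or Airy [10] statistics. These works leave open when the SFF of an interacting localized chain becomes Poissonian, what law holds before then, and when a single sample shows the plateau.

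In this Letter we answer these three questions for the untruncated Gaussian $l$-bit model. All proofs are given in the Supplementary Material.

*Models of localized chains*: On an open chain of $L$ spins, with $D=2^L$ states, let

$$
H=\sum_{A\ne\emptyset}J_A\prod_{i\in A}\sigma^z_i,\qquad \langle J_A^2\rangle=(\lambda/2)^{\max A-\min A},\qquad \lambda=e^{-2/\xi}. \tag{2}
$$

The $J_A$ are independent centred Gaussians, and $\langle\cdot\rangle$ is the disorder average. The effective coupling of two spins at distance $r$ is then of size $e^{-r/\xi}$. Gaussian $l$-bit models were used to study entanglement growth in [11].

We write $H_R$ for the truncation to $\max A-\min A\le R$. In particular, $H_0$ is the Anderson insulator with independent single-particle energies. Set

$$
z=\frac1{\xi\ln2},\qquad V=\sum_A\langle J_A^2\rangle\asymp L,\qquad \mu=\frac{\sqrt{2\pi V}}{D},
$$

so that $\mu$ is the mean level spacing at the band centre. The symbols $c,C,t_0$ denote positive constants that are independent of $L$ and $t$ and may change from line to line.

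*Averaged SFF*: We keep the levels in a window $[0,\Delta]$. Its width is drawn, independently of $H$, as the sum of $N-1$ exponential gaps of mean $\mu$, which is the width of $N$ Poisson levels. Let $K(t)=\langle|\sum_{E_n\in[0,\Delta]}e^{itE_n}|^2\rangle$, and let $\bar N$ be the mean number of levels in the window.

**Theorem 1.** *For the Hamiltonian $H$, uniformly in $t>0$ and $2\le N\le D$,*

$$
K(t)-\bar N=K^P(t,N)-N+\frac{O(1/L+N/D)}{(\mu t)^2}.
$$

The $2/(\mu t)^2$ term of Ref. [4] therefore holds for every $N=o(D)$. The proof shows that it comes entirely from the two sharp ends of the window. Information specific to MBL has to be sought in the fluctuations.

*Distribution of the SFF*: Let $X(t)=|\mathrm{Tr}\,e^{-iHt}|^2/D$. For independent levels, $X$ is asymptotically exponential with mean one at late times. Define

$$
\epsilon(t)=\sum_{d\ge1}2^{-d-1}e^{-\gamma t^2\lambda^d},\qquad \gamma=\Big(\frac{2-\lambda}{1-\lambda}\Big)^2 . \tag{3}
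$$

We show in Sec. S2 that $\epsilon(t)\asymp t^{-1/z}$ for $t\ge1$.

**Theorem 2.** *Consider the Hamiltonian $H$.*

*(a) If $L\to\infty$ and $L\epsilon(t)\to x\in[0,\infty)$, then*

$$
X(t)\ \Longrightarrow\ \mathcal E\,e^{\sqrt x\,G-x/2},\qquad \langle X(t)^k\rangle\to k!\,e^{xk(k-1)/2}, \tag{4}
$$

*where $\mathcal E$ is exponential with mean one and $G$ is an independent standard Gaussian.*

*(b) For all $L$ and all $t\ge t_0$,*

$$
c\,e^{-CLt^{-1/z}}\le\big\langle\sqrt{X(t)}\big\rangle\le C\,e^{-cLt^{-1/z}}. \tag{5}
$$

For $t\ge t_0$, the SFF thus has the Poisson distribution asymptotically if and only if $t/L^z\to\infty$. The mean satisfies $1\le\langle X\rangle\le(1+e^{-2t^2})^L$, so it reaches the plateau much earlier, by $t=\sqrt{\ln L}$.

The origin of $z$ is simple. At time $t$, interactions have dephased spins over a distance $\xi\ln t$. Two replicas can exchange their pairing only where their configurations agree over this distance. This occurs with density of order $2^{-\xi\ln t}=t^{-1/z}$.

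Such exchanges are analogous to the domain walls of chaotic circuits [12]. Christopoulos, Chan and De Luca [13] obtained the form (4), through its moments, for wave-function overlaps in those circuits, where the onset time is logarithmic in $L$. We use their dilute-wall picture. Since moments do not determine a log-normal law, we identify the limit by an additional martingale argument.

*SFF of a single sample*: We now replace the disorder average by an average over the position of an energy window of width $1/T$. At the band centre it holds about $N=1/(\mu T)$ levels. Fix a filter $\varphi$ with $\int|\varphi|^2=1$ such that $\chi=|\hat\varphi|^2/2\pi$ is bounded and supported in $[-1,1]$. Plancherel's identity gives

$$
\mathcal K(t,T):=\frac{\int dE\,\big|\sum_n\varphi(T(E_n-E))e^{-itE_n}\big|^2}{\int dE\,\sum_n|\varphi(T(E_n-E))|^2}=\int du\,\chi(u)\,X(t+Tu). \tag{6}
$$

The Poisson plateau is $\mathcal K=1$. We take $t\ge2T$, that is $\mu t\ge2/N$, which excludes the peak at $t=0$.

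**Theorem 3.** *Let $L,t\to\infty$ with $t\ge2T$. All limits are in probability.*

*(a) For $H$, we have $\mathcal K\to1$ if $t/L^z\to\infty$ and $N/D\to0$. The same holds if $T\ge\ln L$ and $t\ge C(L/\ln T)^z$. Conversely, with probability tending to one,*

$$
X(s)\le e^{-cLs^{-1/z}}\quad\text{for all }\ t_0\le s\le c\,(L/\ln L)^z . \tag{7}
$$

*(b) For each $R$ there is $c_R>0$ such that, for $H_R$, we have $\mathcal K\to0$ whenever $T\le e^{c_RL}$.*

*(c) For $H_0$, let $\kappa=1-\ln2$ and $\delta>0$. Then $\mathcal K\to0$ if $T\le e^{(\kappa-\delta)L}$, and $\mathcal K\to1$ if $T\ge e^{(\kappa+\delta)L}$.*

For $T=t/2$, the conditions in (a) match up to constants. The plateau of an MBL sample therefore begins at a time of order $(L/\ln L)^z$, and before it the sample has a deep correlation hole. For the Anderson insulator the plateau begins at $e^{(1-\ln2)L+o(L)}$.

In terms of window size, (c) places the Anderson threshold at $N\approx(4/e)^L\approx D^{0.557}$. Part (b) shows that every finite-range truncation also fails once the window exceeds an exponentially small fraction of the spectrum.

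*Conclusion*: We have proved the averaged Poisson SFF for the interacting $l$-bit model, found the limiting distribution around it, and located the times at which it describes a single sample. The exponential tails of the interactions reduce the onset time from exponential to polynomial in $L$, with an exponent that measures $\xi$.

The theorems concern the model (2) in its full Hilbert space. We do not derive this model from a microscopic chain, whose $l$-bit couplings are more broadly distributed [14]. Theorem 1 fixes the law of the window width rather than the exact number of levels, and the constants in Eq. (5) are not optimized.

**References**

[1] M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013).

[2] D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[3] J. Šuntajs, J. Bonča, T. Prosen and L. Vidmar, Phys. Rev. E **102**, 062144 (2020).

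[4] A. Prakash, J. H. Pixley and M. Kulkarni, Phys. Rev. Research **3**, L012019 (2021), arXiv:2008.07547.

[5] R. Riser, V. A. Osipov and E. Kanzieper, Ann. Phys. **413**, 168065 (2020).

[6] A. Bovier and I. Kurkova, arXiv:cond-mat/0504366.

[7] R. E. Prange, Phys. Rev. Lett. **78**, 2280 (1997).

[8] B. Bertini, P. Kos and T. Prosen, arXiv:2110.15938.

[9] L. Campos Venuti, J. Odavić and A. Hamma, Phys. Rev. E **113**, 044128 (2026).

[10] O. Martin, S. N. Majumdar and L. Foini, arXiv:2610.41393.

[11] M. Žnidarič, arXiv:1803.02874.

[12] A. Chan, A. De Luca and J. T. Chalker, Phys. Rev. Lett. **121**, 060601 (2018).

[13] A. Christopoulos, A. Chan and A. De Luca, arXiv:2404.10057.

[14] V. K. Varma, A. Raj, S. Gopalakrishnan, V. Oganesyan and D. Pekker, arXiv:1901.02902.

[15] H. Lacoin, Commun. Math. Phys. **294**, 471 (2010).

---

# Supplementary Material

## S1. Averaged SFF of a sharp window

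We prove Theorem 1. The energies of configurations $\sigma\ne\bar\sigma$ are jointly Gaussian, with variance $V$ and covariance

$$
V_\eta=\sum_A\langle J_A^2\rangle\prod_{i\in A}\eta_i,\qquad \eta_i=\sigma_i\bar\sigma_i .
$$

Some $\eta_i$ equals $-1$, so $V-V_\eta\ge2$. One of $\eta_1,\eta_2,\eta_1\eta_2$ equals $+1$, so $V+V_\eta\ge\lambda$.

For uniformly random $\eta$, the covariance $V_\eta$ has mean zero and variance at most $V$. Flipping one $\eta_i$ changes it by at most a constant. By the bounded-differences inequality, $|V_\eta|\le V/2$ except with probability $2e^{-cL}$.

Let $\rho_2(E,E')$ be the sum of these two-dimensional Gaussian densities over $\sigma\ne\bar\sigma$. Each density has maximum $(2\pi)^{-1}(V^2-V_\eta^2)^{-1/2}$. Its derivatives of order $j$ are bounded by $C(V-|V_\eta|)^{-j/2}$ times this maximum. Hence

$$
\rho_2(0,0)=\mu^{-2}\big(1+O(1/L)\big),\qquad \sup|\partial^j\rho_2|\le C\mu^{-2}L^{-j/2}\quad(j=1,2).
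$$

At fixed $\Delta$, the off-diagonal part of the SFF is the integral of $e^{it(E-E')}\rho_2(E,E')$ over $[0,\Delta]^2$. Integrate by parts once in each variable. The four corners give the main term, and the derivative bounds control the rest:

$$
K-\bar N=\frac{2-2\cos(t\Delta)+O\big(L^{-1}+\Delta L^{-1/2}+\Delta^2L^{-1}\big)}{(\mu t)^2}.
$$

The average of $e^{it\Delta}$ over the width is $(1-i\mu t)^{1-N}$. The averages of $\Delta/\sqrt L$ and $\Delta^2/L$ are $O(N/D)$. This proves the theorem. ∎

## S2. Replica sums and a uniform bound

### S2a. Interval representation

For each interval $I$ of the chain, let $g_I$ be a function on $\{\pm1\}^I$ whose values are independent standard Gaussians. Its coefficients in the basis of spin products are independent, with variance $2^{-|I|}$.

Let $v_{i,j}$ be the variance of a coupling with $\min A=i$ and $\max A=j$, taken to be zero outside the chain. Define

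$$
w_{[i,j]}=2^{j-i+1}\,(v_{i,j}-v_{i-1,j}-v_{i,j+1}+v_{i-1,j+1}).
$$

By telescoping, $\sum_{I\supset A}2^{-|I|}w_I=\langle J_A^2\rangle$. Thus $\sum_I\sqrt{w_I}\,g_I(\sigma_I)$ has the law of $H$ up to an additive constant, which does not affect $X$. With $w_*=2(1-\lambda)$,

$$
w_*\lambda^{|I|-1}\le w_I\le2\lambda^{|I|-1}. \tag{S1}
$$

Away from the ends of the chain, $w_I=2(1-\lambda/2)^2\lambda^{|I|-1}$. For $H_R$, Eq. (S1) holds when $|I|\le R+1$, and $w_I=0$ otherwise.

Put $r=\lceil\xi\ln t\rceil$, so that $\lambda<t^2\lambda^r\le1$ and $2^{-r}\asymp t^{-1/z}$. For fixed $b>0$ and $t\ge1$,

$$
\sum_{d\ge0}2^{-d}e^{-bt^2\lambda^d}\asymp t^{-1/z}. \tag{S2}
$$

Indeed, the terms with $d\ge r$ sum to order $2^{-r}$, and the term $d=r-j$ is at most $2^{j-r}e^{-b\lambda^{1-j}}$. The same argument gives $\epsilon(t)\asymp t^{-1/z}$.

### S2b. Replicas

Take $k$ copies $X_1,\dots,X_k$ of $X(t)$ and integers $0\le\ell_{ab}\le L$. Copies $a$ and $b$ use the same $g_I$ if $\max I\le\ell_{ab}$, and independent ones otherwise. We require that $\ell_{ab}\ge j$ define an equivalence relation $\sim_j$ for every $j$. Gaussian integration gives

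$$
\Big\langle\prod_aX_a\Big\rangle=\mathbb E\sum_{\bar\sigma}\exp\Big(-\frac{t^2}2\sum_Iw_IQ_I\Big),\qquad
Q_I=\sum_{\mathcal C}\Big\|\sum_{a\in\mathcal C}\big(e_{\sigma^a_I}-e_{\bar\sigma^a_I}\big)\Big\|^2. \tag{S3}
$$

Here $\sigma$ and $\bar\sigma$ are $k$-tuples of configurations, and $\mathbb E$ averages uniformly over $\sigma$. The $e$'s are orthonormal vectors labelled by the spin words on $I$, and $\mathcal C$ runs over the classes of $\sim_{\max I}$.

Call $I$ *satisfied* if $Q_I=0$. Otherwise $Q_I\ge2$. Declare each $I$ *active*, independently, with probability $1-e^{-t^2w_I}$, and include this randomness in $\mathbb E$. Each summand in (S3) is then at most the probability that all active intervals are satisfied. Let $\mathcal M$ count the $\bar\sigma$ that satisfy all active intervals.

A *run* of the pair $\{a,b\}$ is an interval $[i,j]$, with $i<j$, such that $\sigma^a$ and $\sigma^b$ differ at $i$ and $j$ and agree in between. A given run of length $d=j-i$ has probability $2^{-d-1}$. For one pair and any $c_{ij}\ge0$,

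$$
\mathbb E\prod_{\text{runs }[i,j]}(1+c_{ij})\le\exp\Big(\sum_{i<j}c_{ij}2^{-(j-i)}\Big). \tag{S4}
$$

To see this, expand the product. Runs that occur together fix $\sigma^a\sigma^b$ on disjoint sets $(i,j]$.

**Lemma 1.** *For $t\ge1$ and fixed $k,p$, we have $\mathbb E\mathcal M^p\le Ce^{CLt^{-1/z}}$. In particular, $\langle X^k\rangle\le Ce^{CLt^{-1/z}}$.*

*Proof.* Choose $\bar\sigma$ from left to right. Suppose some active interval ends at site $j$, and let $I$ be the longest. If $I$ is satisfied, each $\bar\sigma^a_I$ is one of the words $\sigma^b_I$. The spins $\bar\sigma^a_j$ are then forced, unless two replicas of $\sigma$ agree on $I\setminus\{j\}$ and differ at $j$. In that case, either $j$ is their first disagreement, or $j$ ends one of their runs and this run is an inactive interval.

Let $n_0$ count the inactive singletons, and let $n_{ab}$ count the inactive runs of $\{a,b\}$. There are at most $2^k$ choices at each unforced site, so

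$$
\log_2\mathcal M\le k\Big(n_0+\tbinom k2+\sum_{a<b}n_{ab}\Big).
$$

For any $\beta>1$, Eqs. (S1) and (S4) give

$$
\mathbb E\beta^{n_0}\le\exp\big(\beta Le^{-w_*t^2}\big),\qquad \mathbb E\beta^{n_{ab}}\le\exp\Big(\beta L\sum_d2^{-d}e^{-w_*t^2\lambda^d}\Big).
$$

Hölder's inequality and (S2) finish the proof. ∎

## S3. The scaling limit

### S3a. Mixed moments

**Lemma 2.** *Suppose $L\epsilon(t)\to x\in(0,\infty)$. Uniformly in the $\ell_{ab}$,*

$$
\Big\langle\prod_aX_a\Big\rangle=\prod_{\mathcal C}|\mathcal C|!\ \exp\Big(\frac xL\sum_{a<b}\ell_{ab}\Big)+o(1),
$$

*where $\mathcal C$ runs over the classes of $\sim_L$.*

*Proof.* Here $t\asymp L^z$. Put $m=\lceil\frac34\log_2L\rceil$ and $h=\lceil\ln^2L\rceil$. Since $\lambda=4^{-z}$, we have $t^2\lambda^m\asymp L^{z/2}$. All intervals with at most $m$ sites are therefore active with probability $1-o(1)$.

*Typical configurations.* A *collision* is a maximal interval, with at least $m-1$ sites, on which two replicas of $\sigma$ agree. Call $\sigma$ *typical* if every collision has at most $h$ sites and lies more than $2h$ away from all other collisions, from the chain ends, and from every $\ell_{ab}$.

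The products $\sigma^a\sigma^b$ for two different pairs are independent. Different collisions of one pair are disjoint. A union bound shows that $\sigma$ is atypical with probability

$$
O(L2^{-h}+h2^{-m}+Lh4^{-m})=o(1).
$$

By Lemma 1 and the Cauchy–Schwarz inequality, we may restrict (S3), with error $o(1)$, to typical $\sigma$ and to $\bar\sigma$ satisfying all intervals with at most $m$ sites.

*Listing the remaining terms.* On each window $I$ of $m$ sites, $\bar\sigma_I$ is obtained from $\sigma_I$ by a permutation preserving the classes of $\sim_{\max I}$. On the rightmost window the words are distinct, which gives $\prod_{\mathcal C}|\mathcal C|!$ choices.

Slide the window to the left. The permutation is inherited whenever the $k$ words on the overlap of consecutive windows are distinct. This fails only inside a collision. Across a collision of $\{a,b\}$, the permutation either stays the same or is composed with the transposition $(ab)$. This *exchange* preserves the classes precisely when the collision lies to the left of $\ell_{ab}$. The relation $\sim_j$ only becomes coarser as $j$ decreases, so all these choices are admissible. They give distinct $\bar\sigma$.

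*Weights.* Every collision is the interior of a run. Consider an interval with $|I|\le h$. If it contains no exchanged run, a single admissible permutation applies throughout $I$, and $Q_I=0$. If it contains one, the two original words and the two spliced words are all different, and $Q_I=4$.

Intervals with $|I|>h$ affect the exponent by $o(1)$ uniformly, because $\lambda^h$ is smaller than every power of $1/L$. An exchanged run of length $d$ thus carries the weight

$$
\omega_d=\exp\Big(-2t^2\cdot\frac{2(1-\lambda/2)^2\lambda^d}{(1-\lambda)^2}\Big)=e^{-\gamma t^2\lambda^d}.
$$

The restricted sum over $\bar\sigma$ equals $(1+o(1))\,\Pi\prod_{\mathcal C}|\mathcal C|!$. Here $\Pi=\prod(1+\omega_d)$ is the product, over all pairs $\{a,b\}$, of the contributions of runs with $m\le d\le h+1$ lying to the left of $\ell_{ab}$.

*Averaging.* Expand $\Pi$, and let $\Pi'\le\Pi$ keep only the collections of pairwise disjoint runs. For typical $\sigma$ we have $\Pi'=\Pi$. By (S4) and Hölder's inequality, $\mathbb E\Pi^2$ is bounded. Hence $\mathbb E[1_{\rm typical}\Pi]=\mathbb E\Pi'+o(1)$.

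Disjoint runs occur independently, so $\mathbb E\Pi'$ is the partition function of nonoverlapping intervals with activities $2^{-d-1}\omega_d$. The total activity is $\epsilon(t)\sum_{a<b}\ell_{ab}+o(1)$. Allowing overlaps and repetitions turns the partition function into the exponential of the total activity, and changes it by $O(Lh\epsilon^2)=o(1)$. ∎

### S3b. Proof of Theorem 2(a)

For $x>0$, taking all $\ell_{ab}=L$ gives the moments in (4).

For $x=0$, note that (S3) is nonincreasing in $t$. Thus $\limsup\langle X^k\rangle\le k!\,e^{x'k(k-1)/2}$ for every $x'>0$. The permutations of $\sigma$ alone contribute $k!-o(1)$. The moments therefore tend to $k!$, and they determine the exponential law.

It remains to identify the law for $x>0$. Let $\mathcal F_j$ be generated by the $g_I$ with $\max I\le j$, and set $Y_j=\langle X|\mathcal F_j\rangle$. A product moment $\langle\prod_aY_{j_a}\rangle$ with all $j_a<L$ is the replica average with $\ell_{ab}=\min(j_a,j_b)$. By Lemma 2, the joint moments of $Y_{\lfloor s(L-1)\rfloor}$, for $0\le s\le1$, converge to

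$$
\exp\Big(x\sum_{a<b}\min(s_a,s_b)\Big).
$$

These are the joint moments of the geometric Brownian motion $M_s=e^{\sqrt x\,W_s-xs/2}$.

Let $y(s)$ be any subsequential limit in finite-dimensional distributions at dyadic $s$. All moments are bounded, so $y$ is a martingale with the same joint moments as $M$. In particular, $y(0)=1$ and $\langle(y(s)-y(s'))^4\rangle\le C(s-s')^2$. By Kolmogorov's criterion, $y$ extends to a continuous martingale on $[0,1]$.

For a dyadic partition $(s_i)$ of $[0,s]$, the quantity

$$
\Big\langle\Big(\sum_i\big[(y(s_{i+1})-y(s_i))^2-x\,y(s_i)^2(s_{i+1}-s_i)\big]\Big)^2\Big\rangle
$$

is a combination of fourth moments. It equals its value for $M$, so it vanishes with the mesh. The quadratic variation of $y$ is therefore $x\int_0^sy^2$. By the martingale representation theorem, $y$ is a weak solution of $dy=\sqrt x\,y\,dW$, whose solution is unique in law. Hence $Y_{L-1}\Rightarrow M_1$.

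Finally, expand

$$
\Big\langle\big(\langle X^k|\mathcal F_{L-1}\rangle-k!\,Y_{L-1}^k\big)^2\Big\rangle .
$$

Each of the three terms is a replica average with $2k$ copies and $\ell_{ab}\in\{L-1,L\}$. The classes of $\sim_L$ are, respectively, two classes of size $k$, one such class and $k$ singletons, and $2k$ singletons. Lemma 2 gives the limit $(1-2+1)(k!)^2e^{xk(2k-1)}=0$.

Any joint limit $(X_\infty,M_1)$ of $(X,Y_{L-1})$ thus satisfies $\langle X_\infty^k|M_1\rangle=k!\,M_1^k$ for all $k$. Conditionally on $M_1$, the variable $X_\infty$ is exponential with mean $M_1$. This proves (4). ∎

## S4. Suppression at earlier times

We prove Theorem 2(b). The lower bound follows from Lemma 1, from $\langle X\rangle\ge1$, and from Hölder's inequality $\langle X\rangle^3\le\langle\sqrt X\rangle^2\langle X^2\rangle$. For the upper bound we adapt the change-of-measure method used for directed polymers [15]. Throughout, $t$ is large.

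### S4a. One block

Let $n=2^r\asymp t^{1/z}$, and place $\lfloor L/3n\rfloor$ consecutive blocks of $3n$ sites in the chain. The middle third of a block is its *core*, and the rest is its *collar*. An interval is *inner* if it lies in a block and meets its core, and *outer* otherwise.

Let $H_B$ be the sum of $\sqrt{w_I}\,g_I$ over the inner intervals of block $B$. For $S\subset B$, define

$$
U_B(S)=2^{-3n}\sum_{\substack{\sigma,\bar\sigma\in\{\pm1\}^B\\ \sigma_S=\bar\sigma_S}}e^{-it[H_B(\sigma)-H_B(\bar\sigma)]}\ \ge0,\qquad U_B=U_B(\text{collar}).
$$

Averaging over the singletons of the core gives

$$
\langle U_B(S)\rangle\le2^{|\text{collar}\setminus S|}\big(1+e^{-w_*t^2}\big)^n. \tag{S5}
$$

The diagonal terms give $\langle U_B\rangle\ge1$, so $\langle U_B\rangle\to1$ as $t\to\infty$.

The expansion of $\langle U_B^4\rangle$ is part of the positive sum (S3) for a chain of $3n$ sites. Lemma 1 uses only (S1), so $\langle U_B^4\rangle\le C$.

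In $\langle U_B^2\rangle$, the terms $\bar\sigma=\sigma$ contribute one. For further terms, choose one run of length $r$ in each half of the core and exchange the two replicas between them. There are at least $(n/4)^2$ choices. Each has probability $2^{-2r-2}$, and different choices give different terms. Only intervals containing one of the two runs can be unsatisfied. Since $t^2\lambda^r\le1$, each term has weight at least $c$. Hence $\langle U_B^2\rangle\ge1+c$.

The variance of $U_B$ is bounded below and its fourth moment is bounded above. By Hölder's inequality, there is a $\theta\in(0,\frac12]$, independent of $t$ and $B$, such that

$$
\big\langle(U_B-\langle U_B\rangle)_+\big\rangle\ge\theta .
$$

Set $f_B=1-\theta\,1[U_B>\langle U_B\rangle]$ and $\alpha_B=\langle U_Bf_B\rangle\ge\frac12$. Let $q$ be the probability that $U_B>\langle U_B\rangle$. Then $\langle f_B^{-1}\rangle=1+q\theta/(1-\theta)$ and $\alpha_B\le\langle U_B\rangle(1-q\theta)-\theta^2$. It follows that

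$$
\langle f_B^{-1}\rangle\,\alpha_B\le\langle U_B\rangle(1+\theta^2/2)-\theta^2\le1-\theta^2/4. \tag{S6}
$$

### S4b. Joining the blocks

With $F=\prod_Bf_B$, we have $\langle\sqrt X\rangle^2\le\langle F^{-1}\rangle\langle XF\rangle$.

Averaging over an outer $g_I$ multiplies the term $(\sigma,\bar\sigma)$ of $X$ by $e^{-t^2w_I}$ if $\sigma_I\ne\bar\sigma_I$, and by one otherwise. This is exactly the probability that $I$ is inactive or satisfied. Let $\Omega$ be the union of the active outer intervals, and let $n'$ count the sites outside both $\Omega$ and the blocks. Then

$$
\langle XF\rangle=\mathbb E\Big[2^{n'}\prod_B\big\langle U_B(\Omega\cap B)\,f_B\big\rangle\Big].
$$

There are two kinds of *defect*: an inactive singleton outside the cores, and an active outer interval that meets a core. A defect of the second kind has more than $n$ sites.

Suppose $B$ contains no defect singleton and its core meets no defect interval. Then $\Omega\cap B$ is its collar, and its factor is $\alpha_B$. Otherwise, (S5) bounds its factor by $4\cdot2^{n_B}\alpha_B$, where $n_B$ counts its defect singletons.

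Each defect singleton therefore costs at most a factor $8$. A defect interval of $\ell$ sites meets at most $3\ell/n$ cores and costs at most $64^{\ell/n}$. Defects occur independently, so

$$
\langle XF\rangle\le\prod_B\alpha_B\ \exp\Big(8Le^{-w_*t^2}+2Lt^2\sum_{\ell>n}\lambda^{\ell-1}64^{\ell/n}\Big).
$$

The exponent is $o(L/n)$ as $t\to\infty$, uniformly in $L$. Together with (S6), this gives $\langle\sqrt X\rangle\le Ce^{-cL/n}$, which proves (5). ∎

The same proof applies to $H_R$ with the fixed values $r=R+1$ and $n=4r$. No interval of nonzero weight contains a run of length $r$, so the exchanges in S4a have weight one. Also $U_B\le2^{3n}$, and there are no defect intervals. Thus

$$
\langle\sqrt{X(t)}\rangle\le Ce^{-c_RL}\qquad\text{for }H_R\text{ and }t\ge t_0(R). \tag{S7}
$$

## S5. Self-averaging and its failure

We prove Theorem 3. All times sampled in Eq. (6) lie in $[t/2,3t/2]$.

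### S5a. The plateau for $H$

Since $\langle\mathcal K\rangle\ge1$, it suffices to show $\langle\mathcal K^2\rangle\le1+o(1)$. Write $\mathbf u_I=e_{\sigma_I}-e_{\bar\sigma_I}$ and $\mathbf u'_I=e_{\sigma'_I}-e_{\bar\sigma'_I}$. Then

$$
\langle X(s)X(s')\rangle=D^{-2}\sum_{\sigma,\bar\sigma,\sigma',\bar\sigma'}\exp\Big(-\frac12\sum_Iw_I\|s\mathbf u_I-s'\mathbf u'_I\|^2\Big).
$$

Let $s,s'\ge t/2$. If $\mathbf u_I\ne\mathbf u'_I$, then either one of them vanishes, or both have squared norm $2$ and inner product at most $1$. In both cases

$$
\|s\mathbf u_I-s'\mathbf u'_I\|^2\ge2(t/2)^2\ge(t/4)^2\|\mathbf u_I-\mathbf u'_I\|^2 .
$$

Every term is therefore at most the corresponding term of $\langle X(t/4)^2\rangle$.

The family $\sigma=\bar\sigma$, $\sigma'=\bar\sigma'$ contributes one. The family $\sigma=\sigma'$, $\bar\sigma=\bar\sigma'$ contributes $\langle X(s-s')\rangle/D$. In $\langle X(t/4)^2\rangle$, the union of these two families contributes $2-1/D$. If $t/L^z\to\infty$, Theorem 2(a) shows that all other terms sum to $o(1)$. Hence

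$$
\langle X(s)X(s')\rangle\le1+\Big(\frac{1+e^{-2(s-s')^2}}2\Big)^L+o(1).
$$

The middle term averages to zero in $\langle\mathcal K^2\rangle$ when $T\sqrt L\to\infty$, which is the condition $N/D\to0$. This proves the first claim of (a).

For the second claim, expand the correlator using the couplings $J_A$. All terms are positive and decrease with each variance. The correlator is thus at most its value for $H_0$:

$$
\langle X(s)X(s')\rangle\le\Big[1+e^{-2s^2}+e^{-2s'^2}+\tfrac12e^{-2(s-s')^2}+\tfrac12e^{-2(s+s')^2}\Big]^L. \tag{S8}
$$

This is $1+o(1)$ when $s$, $s'$ and $|s-s'|$ all exceed $\sqrt{\ln L}$. The remaining pairs have weight $O(\sqrt{\ln L}/T)$. For them, Lemma 1 and the Cauchy–Schwarz inequality give the bound $Ce^{CLt^{-1/z}}$. This is $O(T^{1/4})$ if $t\ge C(L/\ln T)^z$ with $C$ large. Their contribution vanishes for $T\ge\ln L$.

### S5b. Bounds uniform in time

The event $\mathcal A=\{\max_n|E_n|\le L^2\}$ has probability tending to one, by a Gaussian union bound. Consider the kernel

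$$
\psi(u)=\frac{\sin(2L^2u)}{\pi u}\,e^{-L^2u^2/2}.
$$

Its Fourier transform differs from one by at most $2e^{-L^2/2}$ on $[-L^2,L^2]$. Also $|\psi|\le L^2$ and $\int_{|u|>1}|\psi|\le e^{-L^2/2}$. Convolving $\mathrm{Tr}\,e^{-iHs}$ with $\psi$ gives, on $\mathcal A$,

$$
\sqrt{X(s)}\le L^2\int_{-1}^1\sqrt{X(s+u)}\,du+3\sqrt D\,e^{-L^2/2}.
$$

For $\frac12\le p\le1$, it follows that

$$
\Big\langle1_{\mathcal A}\sup_{|u|\le1}X(s+u)^p\Big\rangle\le CL^4\sup_{|u|\le2}\langle X(s+u)^p\rangle+Ce^{-L^2/3}. \tag{S9}
$$

Take $p=\frac12$ and use (5). If the constant in the exponent of (7) is small, Markov's inequality bounds the probability of a violation on $\mathcal A$ within $[s-1,s+1]$ by $CL^4e^{-c'Ls^{-1/z}}$. The sum over integers $s\le c(L/\ln L)^z$ vanishes for small $c$. This proves (7) and completes (a).

Next, cover $[t-T,t+T]$ by $O(T_+)$ intervals of length two, where $T_+=\max(T,1)$. Subadditivity of $y\mapsto y^p$ and (S9) give

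$$
\langle1_{\mathcal A}\,\mathcal K^p\rangle\le C\,T_+^{1-p}\Big(L^4\sup_{s\ge t/2-2}\langle X(s)^p\rangle+e^{-L^2/3}\Big). \tag{S10}
$$

With $p=\frac12$ and (S7), this proves (b).

### S5c. The Anderson insulator

For $H_0$ we have $X(s)=\prod_i2\cos^2(J_is)$. The phases become uniform as $s\to\infty$, so $\langle X(s)^p\rangle=e^{L[\Lambda(p)+o(1)]}$, where

$$
\Lambda(p)=\ln\int_0^\pi\frac{d\vartheta}\pi\,(2\cos^2\vartheta)^p=\ln\frac{\Gamma(2p+1)}{2^p\,\Gamma(p+1)^2}.
$$

In particular, $\Lambda(1)=0$ and $\Lambda'(1)=1-\ln2=\kappa$.

Suppose $T\le e^{(\kappa-\delta)L}$, where we may assume $\delta<\kappa$. For $p<1$ close to one, $(1-p)(\kappa-\delta)+\Lambda(p)<0$. Equation (S10) then gives $\mathcal K\to0$.

Suppose instead that $T\ge e^{(\kappa+\delta)L}$, and set $X_*=e^{(\kappa+\delta/2)L}$. For $p>1$ close to one,

$$
\langle X\,1[X>X_*]\rangle\le X_*^{1-p}\langle X^p\rangle\to0 .
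$$

We may therefore replace $X$ by $X\,1[X\le X_*]$ in Eq. (6). The resulting average has mean $1+o(1)$.

To bound its second moment, use (S8) for $|s-s'|\ge\sqrt{\ln L}$, and the bound $X_*\langle X\rangle$ for the other pairs. The second moment is at most

$$
1+o(1)+CX_*\sqrt{\ln L}/T=1+o(1).
$$

Hence $\mathcal K\to1$, which proves (c). ∎
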